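# Uniform regularity of flat nonlocal minimal surfaces without a Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli and Valdinoci proved that flat $s$-minimal surfaces are $C^{1,\alpha}$ graphs, with a flatness threshold that does not degenerate as $s\to1$. We give a short proof, for all $s\in[s_0,1)$ and all $\alpha\in(0,1)$. It consists of one blow-up, at a point and scale chosen so that Hölder compactness is automatic. It uses no Harnack inequality and no earlier $\varepsilon$-regularity theorem, local or nonlocal.

## 1. Introduction

Let $n\ge2$ and $s\in(0,1)$. For measurable sets in $\mathbb R^n$ put

$$
\mathcal L_s(A,B)=\int_A\int_B\frac{dx\,dy}{|x-y|^{n+s}},\qquad
\mathcal J_s(E,\Omega)=\mathcal L_s(E\cap\Omega,E^c)+\mathcal L_s(E\setminus\Omega,E^c\cap\Omega).
$$

A set $E$ is *$s$-minimal* in $\Omega$ if it minimizes $\mathcal J_s(\cdot,\Omega)$ among the sets that agree with it outside $\Omega$. As usual, every set is normalized to contain its measure-theoretic interior and to miss its measure-theoretic exterior. Thus $x\in\partial E$ exactly when each ball about $x$ meets both $E$ and $E^c$ in positive measure. We write $d=n-1$, $x=(x',x_n)$, and $B'_r$ for balls in $\mathbb R^d$.

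**Theorem 1** (Caffarelli–Valdinoci [CV13, Theorem 1]). *Let $s_0,\alpha,\theta\in(0,1)$. There are $\varepsilon_\flat>0$ and $M<\infty$, depending only on $n,s_0,\alpha,\theta$, with the following property. Let $s\in[s_0,1)$, let $E$ be $s$-minimal in $B_1$, and suppose that*

$$\partial E\cap B_1\subset\{|x_n|\le\varepsilon_\flat\}.$$

*Then $\partial E\cap B_\theta$, if nonempty, is the part in $B_\theta$ of a graph $x_n=f(x')$ with $\|f\|_{C^{1,\alpha}(B'_\theta)}\le M$.*

The interior ball is left implicit in [CV13]. In [CRS] it is $B_{1/2}$.

### Previous proofs

For fixed $s$ and $\alpha<s$, the theorem is due to Caffarelli, Roquejoffre and Savin [CRS]. Caffarelli, De Silva and Savin [CDS, Theorem 2.7] reached every $\alpha<1$ for fixed $s$. Both proofs obtain compactness from a Harnack inequality whose proof degenerates as $s\to1$.

Caffarelli and Valdinoci [CV13] proved a uniform Harnack inequality and then followed [CRS, §6]. Their Harnack inequality requires Lipschitz approximation by level sets of the distance function, a barrier, a nonlocal Alexandrov–Bakelman–Pucci estimate, a two-scale Calderón–Zygmund iteration, and De Giorgi's regularity theorem.

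Figalli, Fusco, Maggi, Millot and Morini [FFMMM, Corollary 3.5] give a uniform criterion for almost minimizers, for some exponent $\alpha$. They take the fixed-$s$ regularity theory as input. Recent extensions to almost minimizers [DSVV] and to stationary sets [WW] concern fixed $s$. The latter uses the Reifenberg method of Naber and Valtorta and a variational blow-up.

### What is new

The new contribution is a proof that removes the Harnack step altogether, and with it all the machinery just listed. In particular, it reproves the fixed-$s$ theorem.

Let $h(x,r)$ be the height of $\partial E$ over the best plane through $x$, measured in $B_r(x)$. We want to show that $h(0,r)\le r^{1+\alpha}$. If this fails, we blow up where

$$\frac{h(x,r)-r^{1+\alpha}}{r^{1/2}}-|x|^2$$

is nearly maximal. Since $h\le r$, the supremum is finite without any a priori regularity. Maximality controls the smaller scales as well as the larger ones, and the control at smaller scales is a $C^{1/2}$ estimate. This is the compactness that the Harnack inequality used to supply.

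The flatness at the chosen scale need not be small, so there are two cases. If it tends to zero, a linear Liouville argument gives a contradiction (§4). Otherwise the limit is an entire surface of height $O(r^{1/2})$, which must be a hyperplane, and this is again a contradiction (§5).

The remaining ideas are known. Blowing up at a worst point and scale follows Simon [Si] and, for nonlocal equations, Serra [Se]. The viscosity linearization follows Savin [Sa] and [CRS], and its two-point form is suggested by a remark in [CRS, §6.2]. Section 5 uses Fleming's blow-down argument and the sliding method; compare [FV].

## 2. Quoted results

Constants $C$ depend only on $n,s_0,\alpha$, unless a subscript indicates otherwise. We use five standard facts, all older than [CV13]. The first three are also inputs to the proof there, and the last two are classical.

**(T1) Density estimate** ([CRS, Theorem 4.1], made uniform in [CV11]; the constant is tracked explicitly in the proof of [FFMMM, Lemma 3.1]). If $s\in[s_0,1)$, $E$ is $s$-minimal in $B_r(x)$ and $x\in\partial E$, then $E\cap B_r(x)$ and $E^c\cap B_r(x)$ both have measure at least $c(n,s_0)r^n$.

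**(T2) Euler–Lagrange inequalities** [CRS, Theorem 5.1]. Put

$$H_s^\delta E(x)=\int_{|z|>\delta}\big(\chi_E(x+z)-\tfrac12\big)|z|^{-n-s}\,dz .$$

Let $E$ be $s$-minimal near $x\in\partial E$. If $E$ has an interior tangent ball at $x$, then $\limsup_{\delta\to0}H^\delta_sE(x)\le0$. If it has an exterior one, then $\liminf_{\delta\to0}H^\delta_sE(x)\ge0$.

**(T3) The limit $s\to1$** ([CV11]; [ADM, Theorems 1 and 3]). Let $s_k\to1$ and let $B$ be a ball. If $(1-s_k)\mathcal J_{s_k}(E_k,B)$ is bounded, then $(E_k)$ is precompact in $L^1_{\rm loc}(B)$. If $E_k$ is $s_k$-minimal in $B$ and $E_k\to E$ in $L^1_{\rm loc}(\mathbb R^n)$, then $E$ locally minimizes the classical perimeter in $B$.

**(T4) Classical monotonicity** [M, Chapters 15, 21, 28]. Let $F$ locally minimize perimeter in $\mathbb R^n$, and let $y$ lie in its reduced boundary. The ratio $r^{-d}\operatorname{Per}(F,B_r(y))$ is nondecreasing and tends to $|B_1'|$ as $r\to0$. It is constant only if $F$ is a cone with vertex $y$. When perimeter minimizers converge in $L^1_{\rm loc}$, their perimeter measures converge weakly.

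**(T5) The linear problem in a ball** ([R], [G]; see also [B]). On $\mathbb R^d$ define

$$L_s\varphi(p)=(1-s)\,\mathrm{p.v.}\!\int_{\mathbb R^d}\frac{\varphi(y)-\varphi(p)}{|y-p|^{n+s}}\,dy\quad(s<1),\qquad L_1=\tfrac12|B'_1|\,\Delta .$$

This is a negative multiple of $(-\Delta)^\sigma$, where $\sigma=(1+s)/2$. The function $w=(R^2-|x|^2)_+^\sigma$ satisfies $L_sw=-\kappa$ in $B_R'$, with $\kappa=\kappa(n,s)>0$.

Let $g$ be bounded, Borel, and continuous near $\overline{B_R'}$. There is a function $Pg$, equal to $g$ outside $B'_R$, continuous on $\overline{B'_R}$ and smooth inside, with $L_sPg=0$ in $B'_R$. For $s=1$ it is the harmonic extension. For $s<1$ it is

$$Pg(x)=c_{n,s}\,w(x)\int_{|y|>R}\frac{g(y)\,dy}{(|y|^2-R^2)^\sigma|x-y|^{d}},\qquad x\in B_R'.$$

We also note a direct consequence of Taylor's formula. If $\varphi$ is bounded, and is $C^2$ near $p$, then

$$L_{s_k}\varphi(p_k)\to L_s\varphi(p)\qquad\text{whenever }p_k\to p,\quad s_k\to s\in(0,1].\tag{1}$$

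## 3. The choice of the blow-up

For $x\in\partial E$, $r>0$ and a unit vector $\nu$, let $h_E(x,r,\nu)$ be the least $t\ge0$ such that, for all $y\in B_r(x)$,

$$(y-x)\cdot\nu\le t\ \text{ if }y\in E,\qquad (y-x)\cdot\nu\ge-t\ \text{ if }y\notin E.$$

By our normalization it suffices to check this for almost every $y$. Points of $\partial E\cap B_r(x)$ satisfy both inequalities. Put $h_E(x,r)=\min_\nu h_E(x,r,\nu)$, and let $\nu(x,r)$ be a minimizing direction. Clearly $h_E(x,r)\le r$, and $h_E$ is nondecreasing in $r$.

**Lemma 2.** *Let $E$ be any set and let $x,y\in\partial E$.*

*(a) If $B_r(y)\subset B_R(x)$, then $h(y,r,\nu)\le2h(x,R,\nu)$.*

*(b) For unit vectors $\mu,\nu$,*

$$h(x,r,\mu)\le h(x,r,\nu)+r|\mu-\nu|,\qquad r|\mu-\nu|\le2\max\{h(x,r,\mu),h(x,r,\nu)\}.$$

*(c) If $A,B\ge0$ and $h(x,r)\le Ar^{1+\alpha}+Br^{1/2}$ for all $r>0$, then*

$$|\nu(x,r)-\nu(x,R)|\le C\big(AR^\alpha+Br^{-1/2}\big)\qquad\text{for }r\le R.$$

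*Proof.* Part (a) and the first inequality in (b) follow from the triangle inequality. For the second, let $z=t(\nu-\mu)/|\nu-\mu|$ with $0<t<r$. Then $z\cdot\nu=-z\cdot\mu=t|\nu-\mu|/2$. This number is at most $h(x,r,\nu)$ if $x+z\in E$, and at most $h(x,r,\mu)$ otherwise. Let $t\to r$.

For $t\le t'\le2t$, part (b) gives

$$|\nu(x,t)-\nu(x,t')|\le 2h(x,t')/t\le C(At^\alpha+Bt^{-1/2}).$$

Summing over dyadic scales gives (c). ∎

Theorem 1 is a routine consequence of the following statement, as we check in §6.

**Proposition 3.** *There is $\varepsilon_0=\varepsilon_0(n,s_0,\alpha)>0$ with the following property. If $s\in[s_0,1)$, $E$ is $s$-minimal in $B_2$, $0\in\partial E$ and $h_E(0,2)\le\varepsilon_0$, then $h_E(0,r)\le r^{1+\alpha}$ for all $r>0$.*

Suppose this is false. Then there are counterexamples $E_k$, with exponents $s_k\to s\in[s_0,1]$ and with $h_{E_k}(0,2)\le\varepsilon_k\to0$. For $x\in\partial E_k$ and $r>0$ put

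$$\Psi_k(x,r)=r^{-1/2}h_{E_k}(x,r)-r^{1/2+\alpha}-|x|^2,\qquad \tau_k=\sup\Psi_k .$$

Since $E_k$ is a counterexample, $\tau_k>0$.

Where $\Psi_k>0$, the bound $h\le r$ forces $r<1$ and $|x|<1$. There Lemma 2(a) gives $h_{E_k}(x,r)\le\min\{r,2\varepsilon_k\}\le\sqrt{2\varepsilon_kr}$. Hence $\tau_k<\infty$, and

$$r^{1/2+\alpha}+|x|^2\le\sqrt{2\varepsilon_k}\qquad\text{wherever }\Psi_k>0 .$$

Choose $(x_k,r_k)$ with $\Psi_k(x_k,r_k)>\tau_k/2$. Then $x_k\to0$ and $r_k\to0$. Put

$$F_k=\frac{E_k-x_k}{r_k},\qquad a_k=h_{F_k}(0,1)\in(0,1].$$

The set $F_k$ is $s_k$-minimal in $B_{1/r_k}$, and $0\in\partial F_k$. Our choice says that

$$a_kr_k^{1/2}>\tfrac12\tau_k+r_k^{1/2+\alpha}+|x_k|^2 .$$

In particular, $r_k^\alpha\le a_k$. For $y\in\partial F_k$ and $\lambda>0$, the inequality $\Psi_k(x_k+r_ky,\lambda r_k)\le\tau_k$ now gives

$$
\begin{aligned}
h_{F_k}(y,\lambda)&\le r_k^\alpha\lambda^{1+\alpha}+r_k^{-1/2}\big(\tau_k+2|x_k|^2+2r_k^2|y|^2\big)\lambda^{1/2}\\
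&\le r_k^\alpha\lambda^{1+\alpha}+\big(2a_k+2r_k^{3/2}|y|^2\big)\lambda^{1/2}.
\end{aligned}
$$

If $|y|\le r_k^{-1/4}$, then $r_k^{3/2}|y|^2\le r_k\le a_k$. We have proved the key estimate:

$$h_{F_k}(y,\lambda)\le r_k^\alpha\lambda^{1+\alpha}+4a_k\lambda^{1/2}\le a_k\big(\lambda^{1+\alpha}+4\lambda^{1/2}\big)\tag{2}$$

for all $\lambda>0$ and all $y\in\partial F_k$ with $|y|\le r_k^{-1/4}$.

Pass to a subsequence along which $a_k$ converges. We show that the limit can be neither zero nor positive.

## 4. The case $a_k\to0$

### Step 1: convergence to a graph

Rotate $F_k$ so that $\nu(0,1)=e_n$. By (2) and Lemma 2(b),(c),

$$h_{F_k}(0,R,e_n)\le Ca_kR^{1+\alpha}\qquad\text{for all }R\ge1.\tag{3}$$

Fix $R\ge 1$, and let $y\in\partial F_k\cap B_R$ with $k$ large. By (3) and Lemma 2(a),(b), we have $|\nu(y,1)-e_n|\le C_Ra_k$. For $\lambda\le1$, (2) and Lemma 2(c) then give $|\nu(y,\lambda)-e_n|\le C_Ra_k\lambda^{-1/2}$. Hence $h_{F_k}(y,\lambda,e_n)\le C_Ra_k\lambda^{1/2}$. Together with (3), this yields

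$$\frac{|y_n-z_n|}{a_k}\le C_R|y-z|^{1/2}\le C_R\big(|y'-z'|+a_k\big)^{1/2}\qquad\text{for }y,z\in\partial F_k\cap B_R .\tag{4}$$

Let $Q_N=B'_N\times(-N,N)$. For fixed $N$ and large $k$, (3) shows that each vertical segment of $Q_N$ starts in $F_k$ and ends in $F_k^c$. It therefore meets $\partial F_k$. By (3) and (4), the heights of the intersection points, divided by $a_k$, are bounded and asymptotically equicontinuous.

The Arzelà–Ascoli argument gives a subsequence and a continuous $u:\mathbb R^d\to\mathbb R$ with

$$u(0)=0,\qquad |u(y')|\le C(1+|y'|)^{1+\alpha},\tag{5}$$

and with the following property. For each $N$ there are $\eta_k\to0$ such that, for large $k$,

$$\{y_n<a_k(u(y')-\eta_k)\}\subset F_k\subset\{y_n\le a_k(u(y')+\eta_k)\}\qquad\text{in }Q_N.\tag{6}$$

We will show that $u$ is linear. Then (6) gives $h_{F_k}(0,1)=o(a_k)$, contradicting the definition of $a_k$.

### Step 2: the linearized equation

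When $\alpha\ge s$, the growth (5) may be too fast for $L_su$ to be defined. We therefore compare the equation at two points, so that the tails nearly cancel.

**Lemma 4.** *Let $R\ge1$, $N\ge4R$ and $u_N=u\chi_{B'_N}$. Let $\varphi,\psi$ be bounded Borel functions on $\mathbb R^d$ that are $C^2$ near $p,q\in B_R'$, respectively. If $u_N-\varphi$ has a global maximum at $p$ and $u_N-\psi$ has a global minimum at $q$, then*

$$L_s\psi(q)-L_s\varphi(p)\le CRN^{\alpha-1}.$$

*Proof.* Let $K_k(z)=(1-s_k)|z|^{-n-s_k}$, and define the tail

$$T_k(x)=\frac1{a_k}\int_{Q_N^c}\big(\chi_{F_k}(y)-\chi_{\{y_n<x_n\}}\big)K_k(y-x)\,dy .$$

Let $x\in\partial F_k\cap B_R$, and consider an annulus $\rho\le|y|<2\rho$ with $\rho\ge N$. In this annulus, by (3):

- $F_k\triangle\{y_n<0\}$ has measure at most $Ca_k\rho^{n+\alpha}$, and $|K_k(y-x)-K_k(y)|\le CR\rho^{-n-1}$;
- $\{|y_n|\le|x_n|\}$ has measure at most $Ca_kR^{1+\alpha}\rho^{n-1}$, and $K_k(y-x)\le C\rho^{-n}$.

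Summing over $\rho=2^jN$ gives

$$|T_k(x)-T_k(0)|\le CRN^{\alpha-1}.\tag{7}$$

We may assume that the maximum at $p$ is strict: add $\epsilon\min\{|\cdot-p|^2,1\}$ to $\varphi$, and let $\epsilon\to0$ at the end. Fix a small $\delta>0$. Let $\xi_k=(p_k,t_k)$ maximize $y_n/a_k-\varphi(y')$ over $\overline{F_k}\cap Q_N\cap\{|y'-p|\le2\delta\}$.

By (6), the maximum is at least $u(p)-\varphi(p)-\eta_k$, and $\xi_k\to(p,0)$. So for large $k$ we have $\xi_k\in\partial F_k\cap B_R$, and $F_k$ has an exterior tangent ball at $\xi_k$. Put

$$
\begin{aligned}
g_k(z')&=\varphi(p_k+z')-\varphi(p_k)+2\eta_k\chi_{\{|z'|>\delta\}},\\
\ell_k(z')&=\big(\nabla\varphi(p_k)\cdot z'\big)\,\chi_{\{|z'|\le\delta\}} .
\end{aligned}
$$

If $\xi_k+z\in F_k\cap Q_N$, then $z_n\le a_kg_k(z')$. For $|z'|\le\delta$ this is the maximality of $\xi_k$. For $|z'|>\delta$ it follows from (6) and the maximality of $p$.

Since $\ell_k$ is odd, the constant $\frac12$ in (T2) can be replaced by $\chi_{\{z_n<a_k\ell_k(z')\}}$. For $\xi_k+z\notin Q_N$ this function equals $\chi_{\{z_n<0\}}$. Applying (T2) at $\xi_k$ and substituting $z_n=a_kt$, we obtain

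$$0\le T_k(\xi_k)+I_k,\qquad I_k=\int_{|p_k+z'|<N}\int_{\ell_k(z')}^{g_k(z')}K_k(z',a_kt)\,dt\,dz' .$$

In $I_k$ we have $|t|=O(|z'|)$ and $|g_k-\ell_k|=O(|z'|^2)$, uniformly in $k$. In particular, $K_k(z',a_kt)=(1+O(a_k^2))K_k(z',0)$. Thanks to the factor $1-s_k$, the integrals $\int_{B'_{2N}}|z'|^2K_k(z',0)\,dz'$ are bounded in $k$. Using again that $\ell_k$ is odd, we get

$$I_k=(1-s_k)\,\mathrm{p.v.}\!\int_{B_N'}\frac{\varphi(y')-\varphi(p_k)}{|y'-p_k|^{n+s_k}}\,dy'+o(1).$$

Outside $B'_N$ we have $\varphi-\varphi(p)\ge-u(p)\ge-CR^{1+\alpha}$. Hence $I_k\le L_{s_k}\varphi(p_k)+CR^{1+\alpha}N^{-1}+o(1)$. By (1) and (7),

$$L_s\varphi(p)+T_k(0)\ge-CRN^{\alpha-1}-o(1).$$

The symmetric argument, with interior tangent balls, gives

$$L_s\psi(q)+T_k(0)\le CRN^{\alpha-1}+o(1).$$

Subtract and let $k\to\infty$. ∎

### Step 3: $u$ is linear

Fix $R\ge1$, take $w$ and $P$ from (T5), and put $f_N=(u-Pu_N)/w$ in $B_R'$.

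Let $b<\sup f_N$ and $b'>\inf f_N$. The function $u_N-Pu_N-bw$ is continuous, vanishes outside $B_R'$, and is positive somewhere. So it has a global maximum in $B'_R$. Likewise, $u_N-Pu_N-b'w$ has a global minimum in $B'_R$.

Lemma 4, with $\varphi=Pu_N+bw$ and $\psi=Pu_N+b'w$, gives $\kappa(b-b')\le CRN^{\alpha-1}$. Thus the oscillation of $f_N$ tends to zero as $N\to\infty$. In particular, $f_N(x)-f_N(0)\to0$.

Since $u(0)=0$, this says that in $B_R'$

$$u=Pu-R^{-2}Pu(0)\,w\qquad\text{if }s=1,$$

where $Pu$ is the harmonic extension of $u|_{\partial B_R'}$, and

$$u(x)=c_{n,s}\,w(x)\int_{|y|>R}\frac{u(y)}{(|y|^2-R^2)^\sigma}\Big(\frac1{|x-y|^d}-\frac1{|y|^d}\Big)dy\qquad\text{if }s<1.$$

For $|x|\le R/2$, the bracket and its first two $x$-derivatives are $O(|y|^{-d-1})$. The corresponding integrals converge, by (5) and because $\alpha<1<2\sigma<2$.

In either case, differentiating twice and using (5) and scaling gives

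$$\sup_{B'_{R/2}}|D^2u|\le C_sR^{\alpha-1}.$$

Here $s$ is the fixed limit exponent, so the dependence on it is harmless. Letting $R\to\infty$ shows that $u$ is linear. This rules out $a_k\to0$.

## 5. The case $a_k\to a>0$

Let $\mathcal M$ be the class of all $L^1_{\rm loc}$ limits of sequences $G_k$, where $G_k$ is $\tilde s_k$-minimal in $B_{R_k}$, $R_k\to\infty$, $\tilde s_k\in[s_0,1)$ and $\tilde s_k\to s$. We first record its routine compactness properties.

**Lemma 5.** *(a) Every such sequence $G_k$ has a convergent subsequence. The class $\mathcal M$ is translation invariant and compact in $L^1_{\rm loc}$.*

*(b) Suppose $G_k\to G$, where $G_k$ is such a sequence or a sequence in $\mathcal M$. Then every cluster point of points $y_k\in\partial G_k$ lies in $\partial G$, and every point of $\partial G$ is a limit of such points.*

*(c) If $s=1$, the members of $\mathcal M$ locally minimize perimeter. If $s<1$, they satisfy the inequalities in (T2).*

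*Proof.* (a) For a ball $B$ and large $k$, comparison with $G_k\setminus B$ gives

$$\mathcal J_{\tilde s_k}(G_k,B)\le\mathcal L_{\tilde s_k}(B,B^c)\le C_B/(1-\tilde s_k).$$

If $s=1$, apply (T3). If $s<1$, use the compact embedding $W^{s_0,1}(B)\subset L^1(B)$. Compactness of $\mathcal M$ follows by a diagonal argument.

(b) By (T1), both $G$ and $G^c$ have measure at least $cr^n$ in each ball of radius $r$ about a cluster point. So that point lies in $\partial G$. Conversely, a ball about a point of $\partial G$ eventually meets both $G_k$ and $G_k^c$, and hence meets $\partial G_k$. In particular, members of $\mathcal M$ inherit the density estimate, so the same argument applies to sequences in $\mathcal M$.

(c) For $s=1$ this is (T3). Let $s<1$, and let $G=\lim G_k$ have an interior tangent ball at $x$. Shrink the ball so that $x$ is the only point of $\partial G$ nearest to its center. Let $y_k\in\partial G_k$ be nearest to this center.

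By (b), $y_k\to x$, and $G_k$ has an interior tangent ball at $y_k$ with radius bounded below. Apply (T2), and inside $B_\delta(y_k)$ compare this ball with its tangent half-space. This gives

$$H_{\tilde s_k}^\delta G_k(y_k)\le C'\delta^{1-\tilde s_k}/(1-\tilde s_k),$$

with $C'$ independent of $k$ and $\delta$. Let $k\to\infty$ and then $\delta\to0$. For exterior balls, take complements. ∎

Along a subsequence, $F_k\to F\in\mathcal M$, and $0\in\partial F$. We will show that $F$ is a half-space. Lemma 5(b) then confines $\partial F_k\cap B_1$ to thinner and thinner slabs, and $L^1$ convergence identifies the phases on the two sides. So $a_k=h_{F_k}(0,1)\to0$, a contradiction.

Since $r_k\to0$ and $a_k\le1$, the first inequality in (2) and Lemma 5(b) give

$$h_F(y,\lambda)\le4\lambda^{1/2}\qquad\text{for all }y\in\partial F,\ \lambda>0 .$$

By Lemma 2(b),(c), the directions $\nu(y,\lambda)$ converge to some $e(y)$ as $\lambda\to\infty$, and $h_F(y,\lambda,e(y))\le C\lambda^{1/2}$. For $\lambda>|y|$, Lemma 2(a),(b) give $|e(y)-e(0)|\le C\lambda^{-1/2}$. So $e(y)=e$ does not depend on $y$. A segment from $F$ to $F^c$ meets $\partial F$, and therefore

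$$(x-y)\cdot e\le C|x-y|^{1/2}\qquad\text{for all }x\in\overline F,\ y\in\overline{F^c}.\tag{8}$$

**If $s=1$.** Take $y$ in the reduced boundary of $F$. By (8), $(F-y)/r\to\{x\cdot e<0\}$ as $r\to\infty$. So the monotone ratio in (T4) tends to $|B_1'|$ both at zero and at infinity, and it is constant. Hence $F-y$ is a cone, and it equals its blow-down $\{x\cdot e<0\}$.

**If $s<1$.** For every large $t$, (8) gives

$$\rho:=\operatorname{dist}(F-te,F^c)>0.$$

Choose $p_j,q_j\in\partial F$ with $|p_j-te-q_j|\to\rho$. Along a subsequence, $p_j-q_j\to v$ and $F-q_j\to G\in\mathcal M$. Then $0,v\in\partial G$ and $|v-te|=\rho$. The set $G$ satisfies (8), and

$$|x-te-y|\ge\rho\qquad\text{for all }x\in\overline G,\ y\in\overline{G^c}.\tag{9}$$

Taking $x=v$ in (9) shows that $G$ has an interior tangent ball at $0$. Taking $y=0$ shows that it has an exterior tangent ball at $v$. Moreover, (9) gives $G-v'\subset G$ for all $v'\in B_\rho(te)$. Letting $v'\to v$, we get $G-v\subset G$ up to a null set. By Lemma 5(c),

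$$\int_{G\setminus(G-v)}|z|^{-n-s}\,dz=\lim_{\delta\to0}\big(H^\delta_sG(0)-H_s^\delta G(v)\big)\le0 .$$

So $G-v=G$ up to a null set, and $mv\in\partial G$ for every integer $m$. By (8), this forces $v\cdot e=0$. Hence $\rho=|te-v|\ge t$.

We have shown that $x-y\notin B_t(te)$ whenever $x\in F$, $y\notin F$ and $t$ is large. These balls exhaust $\{z\cdot e>0\}$. So $x\cdot e\le y\cdot e$ for all $x\in F$ and $y\notin F$, and $F$ is a half-space.

This rules out $a_k\to a>0$ and completes the proof of Proposition 3. ∎

## 6. Proof of Theorem 1

Constants may now also depend on $\theta$. Write $\varepsilon=\varepsilon_\flat$, $\ell=(1-\theta)/4$ and $\Sigma=\partial E\cap B_{1-2\ell}$.

Each of the two caps $B_1\cap\{\pm x_n>\varepsilon\}$ lies in $E$ or in $E^c$. If both lie in the same set and $\varepsilon$ is small, then (T1) shows that $\Sigma$ is empty. Otherwise, replacing $E$ by $E^c$ if necessary, we have $h_E(x,2\ell,e_n)\le2\varepsilon$ for every $x\in\Sigma$.

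For small $\varepsilon$, Proposition 3 applies to $(E-x)/\ell$ and gives $h_E(x,r)\le Cr^{1+\alpha}$ for all $r>0$. By Lemma 2(b),(c), the limit $\nu(x)=\lim_{r\to0}\nu(x,r)$ exists, and

$$h_E(x,r,\nu(x))\le Cr^{1+\alpha}\qquad\text{for }x\in\Sigma,\ r>0.\tag{10}$$

Apply Lemma 2(a),(b) with $r=|x-y|$, and Lemma 2(b) with $r=\sqrt\varepsilon$. This gives

$$|\nu(x)-\nu(y)|\le C|x-y|^\alpha,\qquad|\nu(x)-e_n|\le C\varepsilon^{\alpha/2}\qquad\text{for }x,y\in\Sigma.\tag{11}$$

It follows that $|x_n-y_n|\le C\varepsilon^{\alpha/2}|x-y|$ on $\Sigma$. Indeed, use (10) and (11) if $|x-y|\le\sqrt\varepsilon$, and use $|x_n-y_n|\le2\varepsilon$ otherwise.

So for small $\varepsilon$, the set $\Sigma$ is the graph of a $1$-Lipschitz function $f$ with $|f|\le\varepsilon$. Its domain contains $B'_\theta$, because each vertical segment joining the two caps meets $\partial E$. By (10), $f$ is differentiable, with $\nabla f(x')=-\nu'(x)/\nu_n(x)$. By (11), $\|f\|_{C^{1,\alpha}(B'_\theta)}\le C$. ∎
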